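# A Short Proof of the Tableau Basis Theorem for the Paraboson Representations of $\mathfrak{osp}(1|2n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bisbo, De Bie and Van der Jeugt showed that products of antisymmetrized creation operators, indexed by semistandard Young tableaux, give bases for the paraboson Fock space $L_n(p)$ and for the induced module $\overline V_n(p)$. We give an elementary proof for all $n$ and $p$. Linear independence is read off from the leading monomial of a single column. Spanning is proved once, in the algebra of creation operators, by a count that does not involve $p$. The only result used without proof is the Poincaré–Birkhoff–Witt theorem. The character formula for $L_n(p)$, on which the original proof depends, becomes a corollary.

*2020 Mathematics Subject Classification:* 17B10; 05E10; 15A66

## 1 Introduction

A common way to prove that a family of vectors is a basis of a representation is to check linear independence and then compare with the character. For an irreducible quotient of an induced module, the character may be harder to obtain than the basis itself. This paper treats a case in which it is easier to find the basis first.

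The representations in question are the Fock spaces $L_n(p)$ of $n$ parabosons of order $p$. They go back to Green [7], and by the work of Ganchev and Palev [6] they are lowest weight modules of the Lie superalgebra $\mathfrak{osp}(1|2n)$. Lievens, Stoilova and Van der Jeugt [10] described $L_n(p)$ as a quotient of an induced module $\overline V_n(p)$. They found its character by computing the action of the generators in a Gelfand–Zetlin basis.

Bisbo, De Bie and Van der Jeugt [1] attached to each semistandard tableau $A$ a vector $v_A(p)\in\overline V_n(p)$ and a Clifford algebra valued polynomial $\omega_A(p)\in L_n(p)$. Their main theorem [1, Theorem 5.7] says that the $v_A(p)$ form a basis of $\overline V_n(p)$, and that the $\omega_A(p)$ for which $A$ has at most $p$ rows form a basis of $L_n(p)$. To prove independence, they expand $\omega_A(p)$ over column distinct tableaux, order the semistandard tableaux by the shapes of their subtableaux, and establish a triangularity property of the coefficients. To finish, they use the character of $L_n(p)$ and the structure of the maximal submodule of $\overline V_n(p)$, both drawn from [10]. The sequel [3] refers back to this argument, and the parafermionic analogue [2] follows the same plan.

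Two observations allow us to dispense with all of these tools. First, the distinguished monomials of [1] are leading monomials for an order that respects multiplication, and their coefficients are invertible. It is therefore enough to inspect one column. Second, the quotient map $\overline V_n(p)\to L_n(p)$ sends each $v_A(p)$ either to one of the proposed basis vectors or to zero. Spanning thus passes to the quotient, and nothing needs to be known in advance about the kernel or the size of $L_n(p)$.

The ideas combined here have precedents. The monomial order is the diagonal order familiar from products of minors [13, Chapter 14]. Comparing the Poincaré–Birkhoff–Witt (PBW) theorem with Schur's identity is the usual route to the character of the creation algebra [10, 11]. Detecting independence in that algebra at a large value of $p$ is done in [1]. The closest precedent for the second observation is the work of Drensky and Koshlukov [4] on weak polynomial identities of Clifford algebras. They decompose the same algebra under the general linear group, by calculations with standard polynomials. In their Corollary 1 they pass to a fixed $p$ by checking which highest weight vectors vanish. They do not consider the tableau basis, and we need neither their calculations nor the representation theory of $\mathfrak{gl}(n)$.

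In Section 2 we define the modules and bound the dimensions in the creation algebra. Section 3 introduces the tableau vectors and proves their independence. Section 4 gives a short proof of the classical enumeration that we need. The basis theorem, Theorem 5.1, and its consequences are in Section 5. Section 6 illustrates the argument for $n=2$.

Throughout, $n$ and $p$ are positive integers and the ground field is $\mathbb C$. The following symbols recur.

| Symbol | Meaning |
|---|---|
| $U^+$, $U^+_d$ | Algebra generated by the $B_i^+$, and the span of the words of length $d$ |
| $\Psi_p$ | Quotient map $\overline V_n(p)\to L_n(p)$ |
| $\mathbb Y_n$ | Semistandard tableaux with entries in $\{1,\dots,n\}$, including the empty one |
| $\mathbb Y_n(p)$ | Tableaux in $\mathbb Y_n$ having at most $p$ rows |
| $\lvert A\rvert$, $\lvert\lambda\rvert$ | Number of boxes of a tableau or partition |
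| $N_n(d)$ | Number of symmetric $n\times n$ matrices over $\mathbb N_0$ with entry sum $d$ |

## 2 The modules $\overline V_n(p)$ and $L_n(p)$

We use the definitions of [1]. The Lie superalgebra $\mathfrak g=\mathfrak{osp}(1|2n)$ has odd generators $B_1^\pm,\dots,B_n^\pm$ and relations

$$
[\{B_i^\xi,B_j^\eta\},B_l^\epsilon]=(\epsilon-\xi)\delta_{i,l}B_j^\eta+(\epsilon-\eta)\delta_{j,l}B_i^\xi,\qquad \xi,\eta,\epsilon=\pm1. \tag{2.1}
$$

As a vector space it is the direct sum of the subalgebras

$$
\mathfrak g^+=\operatorname{span}\big\{B_i^+,\{B_i^+,B_j^+\}\big\},\qquad
\mathfrak P=\operatorname{span}\big\{\{B_i^+,B_j^-\},B_i^-,\{B_i^-,B_j^-\}\big\}.
$$

Let $\mathbb C|0\rangle$ be the $\mathfrak P$-module with $B_i^-|0\rangle=0$ and $\{B_i^+,B_j^-\}|0\rangle=p\delta_{i,j}|0\rangle$, and put

$$
\overline V_n(p):=U(\mathfrak g)\otimes_{U(\mathfrak P)}\mathbb C|0\rangle,\qquad U^+:=U(\mathfrak g^+).
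$$

By the PBW theorem [8], multiplication $U^+\otimes U(\mathfrak P)\to U(\mathfrak g)$ is a linear isomorphism. Hence so is

$$
U^+\to\overline V_n(p),\qquad u\mapsto u|0\rangle. \tag{2.2}
$$

Next, let $\mathcal C\ell_p$ be the Clifford algebra with generators $e_1,\dots,e_p$ and relations $\{e_\alpha,e_\beta\}=2\delta_{\alpha,\beta}$. Let $\mathcal A$ be the ring of polynomials with coefficients in $\mathcal C\ell_p$ in central variables $x_{i,\alpha}$, where $1\le i\le n$ and $1\le\alpha\le p$. The operators

$$
X_i:=\sum_{\alpha=1}^p x_{i,\alpha}e_\alpha,\qquad D_i:=\sum_{\alpha=1}^p\partial_{i,\alpha}e_\alpha
$$

act on $\mathcal A$ from the left and satisfy

$$
\{X_i,X_j\}=2\sum_\alpha x_{i,\alpha}x_{j,\alpha},\qquad
\{D_i,D_j\}=2\sum_\alpha\partial_{i,\alpha}\partial_{j,\alpha},\qquad
\{X_i,D_j\}=p\delta_{i,j}+2\sum_\alpha x_{i,\alpha}\partial_{j,\alpha}.
$$

These formulas give (2.1) for $B_i^+\mapsto X_i$ and $B_i^-\mapsto D_i$, so $\mathcal A$ is a $\mathfrak g$-module.

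**Definition 2.1.** $L_n(p)$ is the submodule $U(\mathfrak g)\cdot1$ of $\mathcal A$.

Since $D_i(1)=0$ and $\{X_i,D_j\}(1)=p\delta_{i,j}$, there is a surjective module homomorphism

$$
\Psi_p\colon\overline V_n(p)\to L_n(p),\qquad |0\rangle\mapsto1.
$$

The algebra $U^+$ does not depend on $p$. It is the sum of the spaces $U_d^+$ spanned by the words $B_{i_1}^+\cdots B_{i_d}^+$.

**Lemma 2.2.** *For all $d\ge0$ we have $\dim U_d^+\le N_n(d)$.*

*Proof.* By (2.1), the elements $Z_{ij}:=\{B_i^+,B_j^+\}$ are central in $U^+$. Sort a word by repeatedly substituting $B_j^+B_i^+=-B_i^+B_j^+ +Z_{ij}$ for $i<j$. Each resulting word has fewer inversions or is shorter, so the process ends. Thus $U_d^+$ is spanned by the elements

$$
(B_1^+)^{c_{11}}\cdots(B_n^+)^{c_{nn}}\prod_{i<j}Z_{ij}^{c_{ij}},\qquad \sum_i c_{ii}+2\sum_{i<j}c_{ij}=d. \tag{2.3}
$$

They are indexed by the symmetric matrices $(c_{ij})$ over $\mathbb N_0$ with entry sum $d$. ∎

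## 3 Tableau vectors and their leading monomials

For $I=(i_1,\dots,i_k)$ with $1\le i_1<\dots<i_k\le n$, put

$$
B_I^+:=\sum_{\sigma\in S_k}\operatorname{sgn}(\sigma)B^+_{i_{\sigma(1)}}\cdots B^+_{i_{\sigma(k)}},\qquad
X_I:=\sum_{\sigma\in S_k}\operatorname{sgn}(\sigma)X_{i_{\sigma(1)}}\cdots X_{i_{\sigma(k)}}.
$$

We regard $X_I$ as an element of the ring $\mathcal A$. A semistandard tableau has weakly increasing rows and strictly increasing columns, so each of its columns is such a sequence $I$.

**Definition 3.1.** If $A\in\mathbb Y_n$ has columns $a_1,\dots,a_m$ from left to right, put

$$
B_A^+:=B^+_{a_m}\cdots B^+_{a_1},\qquad v_A(p):=B_A^+|0\rangle,\qquad \omega_A(p):=X_{a_m}\cdots X_{a_1}=\Psi_p(v_A(p)).
$$

The coefficient of $x_{i_1,\alpha_1}\cdots x_{i_k,\alpha_k}$ in $X_I$ is $\sum_\sigma\operatorname{sgn}(\sigma)e_{\alpha_{\sigma(1)}}\cdots e_{\alpha_{\sigma(k)}}$. This alternating sum vanishes if two of the $\alpha_r$ coincide. Otherwise its $k!$ terms are equal. Therefore

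$$
X_I=k!\sum_{\substack{1\le\alpha_1,\dots,\alpha_k\le p\\ \text{distinct}}}x_{i_1,\alpha_1}\cdots x_{i_k,\alpha_k}\,e_{\alpha_1}\cdots e_{\alpha_k}. \tag{3.1}
$$

Order the monomials in the $x_{i,\alpha}$ lexicographically, with

$$
x_{1,1}>\dots>x_{1,p}>x_{2,1}>\dots>x_{2,p}>\dots>x_{n,p}.
$$

The *leading monomial* of a nonzero element of $\mathcal A$ is the largest monomial occurring in it. The coefficient of this monomial, an element of $\mathcal C\ell_p$, is the *leading coefficient*. The order is preserved by multiplication by a monomial. So in a product of elements with invertible leading coefficients, the leading monomials multiply and the leading coefficients multiply.

**Proposition 3.2.** *If $A\in\mathbb Y_n$ has more than $p$ rows, then $\omega_A(p)=0$. The vectors $\omega_A(p)$ with $A\in\mathbb Y_n(p)$ are linearly independent.*

*Proof.* The sum (3.1) is empty for $k>p$, which gives the first claim.

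For $k\le p$, the largest monomial in (3.1) is obtained by making $\alpha_1$ as small as possible, then $\alpha_2$, and so on. It is $x_{i_1,1}x_{i_2,2}\cdots x_{i_k,k}$, and its coefficient $k!\,e_1\cdots e_k$ is invertible. Multiplying over the columns of $A\in\mathbb Y_n(p)$, we find that $\omega_A(p)$ has leading monomial

$$
x_A:=\prod_{i,\alpha}x_{i,\alpha}^{\,\#\{\text{entries }i\text{ in row }\alpha\text{ of }A\}}.
$$

This monomial determines $A$, because the rows of $A$ are weakly increasing. Nonzero polynomials with distinct leading monomials are linearly independent. ∎

## 4 Counting the tableaux in $\mathbb Y_n$

It remains to see that the bound in Lemma 2.2 is the number of tableaux with $d$ boxes. This is the case $t_1=\dots=t_n$ of Schur's identity

$$
\sum_\lambda s_\lambda(t_1,\dots,t_n)=\prod_i\frac1{1-t_i}\prod_{i<j}\frac1{1-t_it_j},
$$

see [12, Chapter I, Section 5, Example 4]. A reader who knows this identity may go directly to Section 5. For completeness we include a proof of the case we need. It is Knuth's correspondence [9] for symmetric matrices, written with a local rule in the manner of Fomin [5]; see also [14].

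Partitions are padded with zeros. Write $\nu\to\lambda$ if $\lambda_1\ge\nu_1\ge\lambda_2\ge\nu_2\ge\cdots$, that is, if $\lambda$ arises from $\nu$ by adding at most one box to each column. A tableau in $\mathbb Y_n$ is the same as a chain $\varnothing=\lambda^0\to\lambda^1\to\dots\to\lambda^n$, where $\lambda^i$ is the shape filled by the entries at most $i$.

**Lemma 4.1.** *For any partitions $\nu$ and $\rho$ there is a bijection*

$$
\{\lambda:\nu\to\lambda,\ \rho\to\lambda\}\ \longrightarrow\ \{\kappa:\kappa\to\nu,\ \kappa\to\rho\}\times\mathbb N_0,\qquad\lambda\mapsto(\kappa,c),
$$

*such that $|\lambda|+|\kappa|=|\nu|+|\rho|+c$.*

*Proof.* Put $M_r=\max(\nu_r,\rho_r)$ and $m_r=\min(\nu_r,\rho_r)$. The conditions on $\lambda$ are $\lambda_1\ge M_1$ and $M_{r+1}\le\lambda_{r+1}\le m_r$ for $r\ge1$. The conditions on $\kappa$ are $M_{r+1}\le\kappa_r\le m_r$ for $r\ge1$. Reflecting each of these intervals gives the bijection

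$$
c=\lambda_1-M_1,\qquad\kappa_r=M_{r+1}+m_r-\lambda_{r+1}.
$$

Summing over $r$ yields $|\lambda|+|\kappa|=c+\sum_r(M_r+m_r)=c+|\nu|+|\rho|$. ∎

**Proposition 4.2.** *Exactly $N_n(d)$ tableaux in $\mathbb Y_n$ have $d$ boxes.*

*Proof.* Write $A\in\mathbb Y_n$ as the top row of the diagram

$$
\begin{array}{ccccccccc}
\lambda^0&\to&\lambda^1&\to&\cdots&\to&\lambda^{n-1}&\to&\lambda^n\\
\uparrow&&\uparrow&&&&\uparrow&&\uparrow\\
\kappa^0&\to&\kappa^1&\to&\cdots&\to&\kappa^{n-1}&\to&\kappa^n .
\end{array}
$$

Set $\kappa^n:=\lambda^{n-1}$ and fill in the bottom row from right to left. At step $i$, Lemma 4.1 with $(\nu,\rho)=(\lambda^{i-1},\kappa^i)$ turns $\lambda^i$ into a pair $(\kappa^{i-1},c_i)$. Since $\lambda^0=\varnothing$, also $\kappa^0=\varnothing$. So $\kappa^0\to\dots\to\kappa^{n-1}$ is a tableau $A'\in\mathbb Y_{n-1}$.

Conversely, given any $A'\in\mathbb Y_{n-1}$ and $c_1,\dots,c_n\in\mathbb N_0$, the inverse bijections build the top row from left to right, starting with $\lambda^0=\varnothing$. When the last square is reached, $\kappa^n=\lambda^{n-1}$ is already known and satisfies $\kappa^{n-1}\to\kappa^n$. Hence $A\mapsto(A',c_1,\dots,c_n)$ is a bijection from $\mathbb Y_n$ to $\mathbb Y_{n-1}\times\mathbb N_0^n$.

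Lemma 4.1 gives $|\lambda^i|-|\kappa^i|=c_1+\dots+c_i$. Adding the cases $i=n$ and $i=n-1$, and using $\kappa^n=\lambda^{n-1}$, we get

$$
|A|-|A'|=2(c_1+\dots+c_{n-1})+c_n .
$$

The entry sum of a symmetric matrix of size $n-1$ grows by the same amount when $(c_1,\dots,c_n)$ is appended as last row and column. The claim follows by induction from the trivial case $n=0$. ∎

## 5 The tableau bases of $\overline V_n(p)$ and $L_n(p)$

We now combine the independence of Section 3 with the count of Section 4.

**Theorem 5.1.** *For all positive integers $n$ and $p$, the families*

$$
\{B_A^+:A\in\mathbb Y_n\},\qquad\{v_A(p):A\in\mathbb Y_n\},\qquad\{\omega_A(p):A\in\mathbb Y_n(p)\}
$$

*are bases of $U^+$, $\overline V_n(p)$ and $L_n(p)$, respectively.*

*Proof.* Acting on $1\in L_n(n)$, the element $B_A^+$ gives $\omega_A(n)$. Since $\mathbb Y_n(n)=\mathbb Y_n$, Proposition 3.2 shows that the $B_A^+$ are linearly independent. Those with $|A|=d$ lie in $U_d^+$, and by Proposition 4.2 there are $N_n(d)$ of them. By Lemma 2.2 they span $U_d^+$. So the $B_A^+$ form a basis of $U^+$, and by (2.2) the $v_A(p)$ form a basis of $\overline V_n(p)$ for every $p$.

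As $\Psi_p$ is surjective, the vectors $\omega_A(p)$ with $A\in\mathbb Y_n$ span $L_n(p)$. By Proposition 3.2, those with $A\notin\mathbb Y_n(p)$ vanish and the others are linearly independent. ∎

The character formula and the description of the kernel, which serve as input in [1, Lemmas 4.1 and 3.2], can now be read off. Characters are taken with respect to the elements $h_i=\frac12\{B_i^+,B_i^-\}$.

**Corollary 5.2.** *We have*

$$
\operatorname{char}L_n(p)=(t_1\cdots t_n)^{p/2}\sum_{\ell(\lambda)\le p}s_\lambda(t_1,\dots,t_n).
$$

*The kernel of $\Psi_p$ has basis $\{v_A(p):A\in\mathbb Y_n\setminus\mathbb Y_n(p)\}$. As a module it is generated by the vectors $B_I^+|0\rangle$ with $I$ of length $p+1$.*

*Proof.* The eigenvalue of $h_i$ on $\omega_A(p)$ is $p/2$ plus the number of entries $i$ in $A$. The character formula thus follows from Theorem 5.1 and the tableau definition of $s_\lambda$. The basis of the kernel follows from Theorem 5.1 and Proposition 3.2. For the last claim, apply the expansion $B_I^+=\sum_r(-1)^{r-1}B_{i_r}^+B^+_{I\setminus i_r}$ repeatedly to the first column of $A$, until its length is $p+1$. ∎

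**Remark 5.3.** Irreducibility of $L_n(p)$ was not needed above. For completeness, here is the standard argument. Give $\mathcal A$ the Hermitian inner product for which the elements $\prod x_{i,\alpha}^{\gamma_{i,\alpha}}\,e_{\beta_1}\cdots e_{\beta_r}$, with $\beta_1<\dots<\beta_r$, are orthogonal of squared norm $\prod\gamma_{i,\alpha}!$. Then $D_i$ is adjoint to $X_i$. Let $f\in L_n(p)$ be nonzero of degree $d$. Its top degree part is a combination of words $X_{i_1}\cdots X_{i_d}$, so one such word is not orthogonal to $f$. Then $D_{i_d}\cdots D_{i_1}f$ is a nonzero element of $L_n(p)$ of degree zero, hence a multiple of $1$. Thus $f$ generates $L_n(p)$. So $L_n(p)$ is the unitary irreducible module of lowest weight $(\frac p2,\dots,\frac p2)$.

## 6 Example: two parabosons

Let $n=2$. A tableau $A\in\mathbb Y_2$ consists of $m$ columns $(1,2)$, followed by $l$ columns $(1)$ and $k$ columns $(2)$. Thus

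$$
B_A^+=(B_2^+)^k(B_1^+)^l[B_1^+,B_2^+]^m .
$$

For $p\ge2$ the leading monomials of $X_2$, $X_1$ and $[X_1,X_2]$ are $x_{2,1}$, $x_{1,1}$ and $x_{1,1}x_{2,2}$. Hence $x_A=x_{1,1}^{l+m}x_{2,1}^kx_{2,2}^m$, from which $k$, $l$ and $m$ are recovered.

In Proposition 4.2 we have $\lambda^1=(l+m)$ and $\lambda^2=(k+l+m,m)$. The local rule gives $c_2=k$, $\kappa^1=(l)$ and $c_1=m$. So $A$ corresponds to the matrix $\left(\begin{smallmatrix}l&m\\ m&k\end{smallmatrix}\right)$, and to the element $(B_1^+)^l(B_2^+)^k\{B_1^+,B_2^+\}^m$ of the spanning set (2.3).

For $p=1$ the commutator $[X_1,X_2]$ vanishes. The surviving vectors are $x_{1,1}^lx_{2,1}^ke_1^{k+l}$, which up to the Clifford factor form the monomial basis of the boson Fock space.
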